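\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dd}{\mathsf{d}}
\renewcommand{\proofname}{\textbf{Proof}}

\begin{document}
\title{\LARGE\bf Distributed Source Coding using Nilpotent Group Codes:\\ Exact Rate Regions beyond Abelian Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two encoders observe correlated memoryless sources, and a decoder wants a function of them. K\"orner and Marton showed that linear codes can meet the cut-set bound in this problem, and Krithivasan and Pradhan developed their method into a general scheme over abelian groups. We show that the K\"orner--Marton theorem extends to the nilpotent groups and no further. For every finite nilpotent group, we determine the exact rate region for computing $YX^{-1}$ on a nonempty open set of noise distributions. The region is the cut-set region, and it is achieved by group codes built from algebraic curves. When the group is not abelian, its corner lies outside the Berger--Tung, Ahlswede--Han and Krithivasan--Pradhan regions, and outside their $m$-letter extensions for every $m$. The smallest example has eight-letter alphabets. Conversely, consider any function with distinct rows and columns and any positive source of full rank. If codes of any kind meet the cut-set bound, then up to relabeling the problem is that of division in a nilpotent group.
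\end{abstract}

\section{Introduction}

In distributed function computation, two encoders observe the components of a memoryless source $(X,Y)$ and a decoder must reproduce $Z=f(X,Y)$. The decoder can always be sent both sources \cite{sw}. K\"orner and Marton \cite{km} found that this is wasteful for the modulo-two sum of symmetric binary sources. If both encoders send syndromes of one linear code, each needs only the rate it would need if the other source were public. In other words, the cut-set bound is tight.

Ahlswede and Han \cite{ah} combined this idea with Berger--Tung coding \cite{bt}. Krithivasan and Pradhan \cite{kp} extended it to arbitrary functions and distortion criteria by embedding the function in an abelian group and encoding one digit at a time. Their work raises a basic question: which algebraic structure does optimal distributed coding call for? In particular, are abelian groups enough?

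We answer this question for the problems in which the cut-set bound is tight.
\begin{itemize}
\item For every finite nilpotent group, the K\"orner--Marton theorem holds on a nonempty open set of noise distributions (Theorem \ref{thm:ach}).
\item If the group is not abelian, then the schemes above all miss the optimum, even when applied to blocks of any fixed length (Theorem \ref{thm:ab}).
\item Apart from degenerate cases, no code meets the cut-set bound for any group that is not nilpotent, or for any other function (Theorem \ref{thm:conv}).
\end{itemize}
For example, the theorem extends to the dihedral and quaternion groups of order $8$, but not to the dihedral group of order $6$. To our knowledge, these are the first distributed source coding problems solved exactly by non-abelian codes.

The coding theorem rests on two ideas. A code over a non-abelian group requires linear codes that are closed under coordinatewise products and that also achieve the entropy bound. We obtain both properties by choosing a random code between two algebraic codes. The algebraic codes must have small powers of every fixed order over a prime field, possibly $\F_2$. We construct them as traces of products of codes from curves over many different subfields.

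Prior Work on Function Computation: Han and Kobayashi \cite{hk} characterized the functions for which the Slepian--Wolf region cannot be improved for any positive source. We treat the opposite extreme, and the first step of our converse is a form of their argument. Tsujino and Watanabe \cite{tw} used multi-letter Ahlswede--Han coding to determine when structure helps for the binary sum. This is one reason for including multi-letter schemes in Theorem \ref{thm:ab}.

Prior Work on Group Codes: Como and Fagnani \cite{cf} found the capacity of abelian group codes on symmetric channels. Negative results on minimum distance \cite{forney,ipe} suggested that non-abelian groups are of little use. Sahebi and Pradhan \cite{sp1,sp2} obtained gains over dihedral groups with pseudo-group codes, which need not be closed under the group operation. Randriambololona \cite{rand} constructed good binary codes with good squares. He identified the Frobenius twists that we meet in Appendix \ref{app:curves}, and left higher powers open. We need different properties, namely large dual distance and small rate of the powers. Our curves are those of Stichtenoth \cite{stich}, which were recently used for binary triorthogonal codes in \cite{sanjose}. Other borrowed techniques are credited where they are used.

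Section \ref{sec:prob} states the problem, and Section \ref{sec:groups} recalls what we need about nilpotent groups. Section \ref{sec:motiv} explains the scheme informally. Section \ref{sec:defs} introduces the component codes, and Section \ref{sec:thm} contains the coding theorem and its converse. Consequences, including the comparison with abelian codes, are in Section \ref{sec:special}. Section \ref{sec:ex} gives two examples and Section \ref{sec:concl} concludes. The longer proofs are in the appendix.

Boldface letters denote blocks of $n$ independent samples. Logarithms are binary unless a base is shown. The notation $T-X-Y$ indicates a Markov chain. Group operations, group actions and polynomials are applied to vectors coordinatewise.

\section{Problem Definition and Known Results}\label{sec:prob}

Let $(X,Y)$ have distribution $P$ on a finite set $\mc X\times\mc Y$. We number the encoders so that $2\le|\mc X|\le|\mc Y|$. Let $f$ map $\mc X\times\mc Y$ onto $\mc Z$, and put $Z=f(X,Y)$.

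\begin{defi}
A code of length $n$ consists of messages $M_1(\bX)$, $M_2(\bY)$ and an estimate $\hat\bZ(M_1,M_2)$. The pair $(R_1,R_2)$ belongs to $\mc R$ if, for every $\epsilon>0$ and all large $n$, there is a code in which $M_j$ takes at most $2^{n(R_j+\epsilon)}$ values and $\Pr(\hat\bZ\ne\bZ)\le\epsilon$. The region $\mc R_0\supseteq\mc R$ is defined with the weaker requirement $\frac1n\sum_i\Pr(\hat Z_i\ne Z_i)\le\epsilon$.
\end{defi}

Thus $\mc R_0$ is the problem of \cite{kp} at zero Hamming distortion. We prove achievability for $\mc R$ and the converse for $\mc R_0$.

\begin{fact}[Cut-set bound]\label{fact:cut}
Every point of $\mc R_0$ satisfies $R_1\ge H(Z|Y)$ and $R_2\ge H(Z|X)$.
\end{fact}
\begin{proof}
By Fano's inequality, $H(M_1)\ge I(M_1;\bZ|\bY)=nH(Z|Y)-o(n)$. The same argument applies to $M_2$.
\end{proof}

\begin{defi}
The source is nondegenerate if the matrix $P$ has positive entries and rank $|\mc X|$. The function is reduced if its table has no two equal rows and no two equal columns.
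\end{defi}

Nondegenerate sources form an open set of full measure. Some such assumption is needed in a converse, since for independent uniform sources and any Latin square $f$, uncoded transmission meets the cut-set bound.

\begin{defi}
Let $G$ be a nontrivial finite group, $\mc S$ a finite set, and $Q$ a distribution on $G\times\mc S$. In the group problem with noise $Q$,
\[
\mc X=G,\qquad \mc Y=\mc Z=G\times\mc S,\qquad f(x,(y,s))=(yx^{-1},s),
\]
and $X$ is uniform and independent of $Z\sim Q$.
\end{defi}

The main case is $|\mc S|=1$. Then $Y=ZX$, and the cut-set bound is $R_1,R_2\ge H(Z)$. The problem of \cite{km} is the case $G=\mathbb Z_2$. The following quantity covers the known coding schemes mentioned above.

\begin{defi}
Consider finite random variables $(U_0,U)-X^m-Y^m-(V_0,V)$, where $U$ and $V$ lie in a finite abelian group. Put $S=U+V$ and
\begin{equation}\label{eq:Sigma}
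\Sigma=H(U_0,V_0)+2H(S|U_0,V_0)-H(U_0,U|X^m)-H(V_0,V|Y^m).
\end{equation}
Take the infimum of $\Sigma/m$ over all such choices for which $(U_0,V_0,S)$ determines $Z^m$ with error probability at most $\epsilon$. Its limit as $\epsilon\to0$ is the $m$-letter abelian sum rate $R_{ab}^{(m)}$.
\end{defi}

\begin{fact}\label{fact:ab}
At zero distortion, the sum rates of the $m$-letter Berger--Tung, Ahlswede--Han and Krithivasan--Pradhan regions are at least $R_{ab}^{(m)}$.
\end{fact}
\begin{proof}
The first two arise from (\ref{eq:Sigma}) by taking $U,V$ to be constants or functions of the sources. In \cite[Theorem 1]{kp} there are digits $\tilde U_b$, $\tilde V_b$ and $\tilde Z_b=\tilde U_b+\tilde V_b$. At stage $b$ the first encoder pays at least
\[
\min\{H(\tilde Z_b|\tilde Z_{<b}),\,H(\tilde U_b|\tilde Z_{<b})\}-H(\tilde U_b|X^m,\tilde U_{<b}),
\]
and the second pays the analogous amount. If either encoder uses the second term of its minimum, place the stage-$b$ digits in $U_0,V_0$ and set $K_b=(\tilde U_b,\tilde V_b)$. Otherwise place them in $U,V$ and set $K_b=\tilde Z_b$. The two minima add up to at least $H(K_b|K_{<b})$ in the first case, and to at least $H(K_b|K_{<b})+H(\tilde Z_b|U_0,V_0,\tilde Z_{<b})$ in the second. Summing over $b$ gives $\Sigma$. Time sharing does not lower the limit, because rates and distortions are nonnegative.
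\end{proof}

\section{Nilpotent Groups - An Introduction}\label{sec:groups}

A chief factor of a finite group $G$ is a quotient $N_1/N_0$ of normal subgroups $N_0\subsetneq N_1$ with no normal subgroup of $G$ strictly between them. The group $G$ acts on each chief factor by conjugation. It is nilpotent if and only if all these actions are trivial. Equivalently, $G$ is a direct product of groups of prime-power order \cite{robinson}. Nilpotent groups have digits, and their multiplication has carries in one direction only.

\begin{fact}\label{fact:digits}
A group of order $p^k$ can be identified with the set $\F_p^k$ in such a way that
\begin{equation}\label{eq:law}
(gh)_j=g_j+h_j+\phi_j(g_1,\dots,g_{j-1},h_1,\dots,h_{j-1}),
\end{equation}
where $\phi_1=0$ and each $\phi_j$ is a polynomial of degree at most $d=2kp$.
\end{fact}
\begin{proof}
Take a central series $G=G_0>\dots>G_k=1$ with factors of order $p$, and choose $t_j\in G_{j-1}\setminus G_j$. Each element is uniquely $t_1^{g_1}\cdots t_k^{g_k}$ with $0\le g_j<p$. Modulo $G_j$, the element $t_j$ is central of order $p$, which gives (\ref{eq:law}). Every function on a power of $\F_p$ is a polynomial of degree less than $p$ in each variable.
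\end{proof}

\section{Motivation of the Coding Scheme}\label{sec:motiv}

\subsection{The Dihedral Group of Order Eight}
This group is $\F_2^3$ with the law $gh=(g_1+h_1,\,g_2+h_2,\,g_3+h_3+g_2h_1)$. The decoder wants
\begin{equation}\label{eq:heis}
Z=\big(Y_1-X_1,\ \ Y_2-X_2,\ \ Y_3-X_3-(Y_2-X_2)X_1\big).
\end{equation}
Syndromes deliver the first two digits. The third contains a product that neither encoder can evaluate.

Suppose that the three linear codes satisfy $c_2c_1\in C_3$ for all $c_1\in C_1$ and $c_2\in C_2$. Then $C_1\times C_2\times C_3$ is a subgroup of $G^n$, and the cosets of $\bX$ and $\bY$ reveal the syndrome of each digit of $\bZ$ in turn. Random codes cannot be used, since the products of their words span the whole space. Algebraic codes have small products, but need not achieve the entropy bound.

We therefore take $C_1$ and $C_2$ to be random subcodes of algebraic codes, and $C_3$ to be a random supercode of their product. This loses nothing if the first two noise digits are close enough to uniform.

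\subsection{The Obstruction for Other Groups}
In a group that is not nilpotent, commutators can be iterated indefinitely, and they act as logical AND gates. From $k$ codewords one can then build a family of codewords whose total weight is $O(n)$, but which together carry $\Omega(kn)$ bits. Words this light cannot convey so much information through noise. The converse applies this argument to an approximate subgroup extracted from an arbitrary code.

\section{Definitions}\label{sec:defs}

All codes in this section are linear.

\begin{defi}
The product $A*B$ of two codes is the span of the coordinatewise products of their words, and $A^{*d}$ is the $d$-fold product. A code is $t$-free if its projection on every set of at most $t$ coordinates is onto. It is transitive if it is invariant under a transitive group of coordinate permutations. Its weight enumerator is $W_A(\theta)=\sum_{c\in A}\theta^{\mathrm{wt}(c)}$.
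\end{defi}

Powers, duals and tensor products of transitive codes are transitive. A tensor product of $t$-free codes is $t$-free, since any $t$ coordinates lie in a box with sides at most $t$. Also $(A\otimes B)^{*d}=A^{*d}\otimes B^{*d}$. If $A$ contains the all-one word $\mathbf 1$, then its powers are increasing.

\begin{defi}
Let $(Z,S)$ be a finite memoryless source with $Z$ in a finite field $\F$. A sequence of nested codes $L\subseteq A\subseteq\F^n$ brackets the source if the following hold, the second for every $\epsilon>0$.
\begin{itemize}
\item[(B1)] With probability tending to one, $P(\bZ+c|\bS)<P(\bZ|\bS)$ for all nonzero $c\in L$.
\item[(B2)] With probability tending to one, the coset $\bZ+A$ has conditional probability at most $2^{\epsilon n}/|A^\perp|$ given $\bS$.
\end{itemize}
\end{defi}

For a distribution $\mu$ on $\F_p$, put
\[
\beta(\mu)=\max_{a\ne0}\sum_z\sqrt{\mu(z)\mu(z+a)},\qquad
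\lambda(\mu)=\max_{a\ne0}\Big|\sum_z\mu(z)e^{2\pi i az/p}\Big|^2.
\]
Since $p$ is prime, $\beta(\mu)<1$ unless $\mu$ is uniform.

\begin{lemma}\label{lem:bracket}
(a) Suppose that $(L,A)$ brackets $(Z,S)$, and let $\epsilon>0$. For large $n$ there are codes $L\subseteq C\subseteq A$ with at most $2^{n(H(Z|S)+\epsilon)}$ cosets, such that $\bZ$ can be recovered from $(\bZ+C,\bS)$ with vanishing error probability.

(b) Let $\F=\F_p$. Suppose that $\beta(P_{Z|S=s})\le\beta$ and $\lambda(P_{Z|S=s})\le\theta$ for all $s$. If $W_L(\beta)\to1$ and $W_{A^\perp}(\theta)\to1$, then $(L,A)$ brackets $(Z,S)$.
\end{lemma}
\begin{proof}See Appendix \ref{app:bracket}.\end{proof}

The next lemma bounds a weight enumerator using only the rate of a product.

\begin{lemma}\label{lem:thr}
Let $R,\theta\in(0,1)$ satisfy
\begin{equation}\label{eq:thr}
\log_p\big(1+(p-1)\theta\big)<1-R.
\end{equation}
There are constants $c_1,c_2>0$ with the following property. Let $L,B,\Lambda\subseteq\F_p^n$, where $B$ is $t$-free, $\Lambda$ is transitive of rate at most $R$, and $L*B\subseteq\Lambda$. Then $\log W_L(\theta)\le c_1ne^{-c_2t}$.
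\end{lemma}
\begin{proof}See Appendix \ref{app:thr}.\end{proof}

Given either of $R,\theta$, condition (\ref{eq:thr}) holds when the other is small enough.

\begin{lemma}\label{lem:codes}
For every prime $p$, integer $D\ge1$ and $\epsilon>0$, there are constants $\rho,c>0$ such that the following holds. For every $t\ge1$ there is a transitive $t$-free code $B$ over $\F_p$ that contains $\mathbf 1$, has length at most $ct^c$ and rate at least $\rho$, and whose power $B^{*D}$ has rate at most $\epsilon$.
\end{lemma}
\begin{proof}See Appendix \ref{app:curves}.\end{proof}

\section{The Coding Theorem}\label{sec:thm}

\subsection{Achievability}

\begin{thm}\label{thm:ach}
Let $G$ be a nontrivial finite nilpotent group and $\mc S$ a finite set. There is a nonempty open set $\mc Q$ of distributions on $G\times\mc S$ such that, for every $Q\in\mc Q$, the group problem has a nondegenerate source and
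\[
\mc R=\mc R_0=\{(R_1,R_2):R_1\ge H(Z|Y),\ R_2\ge H(Z|X)\}.
\]
\end{thm}

\begin{proof}
By Fact \ref{fact:cut}, it suffices to achieve the corner. Suppose first that $|G|=p^k$. Let $d$ be as in Fact \ref{fact:digits}, and put $D=(2d+1)d^k$.

\emph{The algebraic codes.} We use codes $B_1,\dots,B_{k-1}$ from Lemma \ref{lem:codes} with the same $t$ and $D$. The code $B_j$ has length $n_j$ and parameters $\epsilon_j,\rho_j$, to be chosen below. For $1\le j\le k$ define
\[
E_j=\F_p^{n_1}\otimes\dots\otimes\F_p^{n_{j-1}}\otimes B_j^{*d^j}\otimes\dots\otimes B_{k-1}^{*d^j},
\qquad A_j=E_j^{*2},
\]
and put $L_1=\{0\}$ and $L_j=A_{j-1}^{*d}$ for $j\ge2$. Each $E_j$ is transitive and $t$-free and contains $\mathbf 1$, and $E_k$ is the whole space. Since $E_{j-1}^{*d}\subseteq E_j$, we have $A_{j-1}\subseteq L_j\subseteq A_j$. Moreover,
\begin{align}
A_j^\perp*E_j&\subseteq E_j^\perp,&&\text{which has rate at most }1-\rho_j\cdots\rho_{k-1},\label{eq:incl1}\\
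L_j*E_{j-1}&=E_{j-1}^{*(2d+1)},&&\text{which has rate at most }\epsilon_{j-1}.\label{eq:incl2}
\end{align}

We choose the parameters for $j=k,k-1,\dots,1$ in turn. At stage $j$, the numbers $\rho_j,\dots,\rho_{k-1}$ are already fixed.
\begin{itemize}
\item Choose $\theta_j>0$ so small that Lemma \ref{lem:thr} applies to (\ref{eq:incl1}). For $j=k$ we have $A_k^\perp=\{0\}$, and we take $\theta_k=1$.
\item Choose any positive nonuniform $\mu_j$ with $\lambda(\mu_j)<\theta_j$, and a number $\beta_j$ with $\beta(\mu_j)<\beta_j<1$.
\item If $j\ge2$, choose $\epsilon_{j-1}$ so small that Lemma \ref{lem:thr} applies to (\ref{eq:incl2}) with $\theta=\beta_j$. This fixes $\rho_{j-1}$.
\end{itemize}
None of these choices depends on $t$.

Given a blocklength $n$, take $t=\lfloor n^{\alpha}\rfloor$, with $\alpha>0$ so small that the codes have length at most $\sqrt n$. Replace each code by the direct sum of as many copies as fit. The remaining $o(n)$ samples are sent uncoded, and we ignore them. Weight enumerators multiply under direct sums, so $W_{L_j}(\beta_j)\to1$ and $W_{A_j^\perp}(\theta_j)\to1$.

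\emph{The set $\mc Q$.} Write $Z=(Z^G,S)$ and $Y=(Y^G,S)$, and let $Z_1,\dots,Z_k$ be the digits of $Z^G$. Consider the positive $Q$ for which every conditional law $\mu$ of $Z_j$ given $(S,Z_{<j})$ has $\beta(\mu)<\beta_j$ and $\lambda(\mu)<\theta_j$. They form an open set, which is nonempty because the digits may be independent with laws $\mu_j$. For fixed $s$, the determinant of $(Q(yx^{-1},s))_{x,y}$ is a nonzero homogeneous polynomial in $Q$. Removing its zero set gives $\mc Q$.

\emph{The group code.} Let $Q\in\mc Q$ and $\epsilon>0$. Lemma \ref{lem:bracket} gives codes $L_j\subseteq C_j\subseteq A_j$ that compress $\bZ_j$, given $(\bS,\bZ_{<j})$, at rate $H(Z_j|S,Z_{<j})+\epsilon$. Let $C=C_1\times\dots\times C_k\subseteq G^n$. For $g,h\in C$, the digit vectors of index less than $j$ lie in $A_{j-1}$. The carry $\phi_j$ in (\ref{eq:law}) therefore lies in $A_{j-1}^{*d}\subseteq C_j$. Thus $C$ is closed under multiplication, and it is a subgroup of index at most $2^{n(H(Z^G|S)+k\epsilon)}$.

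\emph{Encoding and decoding.} The encoders send the cosets $\bX C$ and $\bY^GC$. The second encoder also sends $\bS$ at rate $H(S)+\epsilon$. The decoder picks representatives $x_0,y_0$ of the two cosets. It then knows that $\bZ^G=y_0wx_0^{-1}$ for some $w\in C$. By (\ref{eq:law}),
\[
\bZ_j=w_j+\psi_j(x_0,y_0,w_1,\dots,w_{j-1})
\]
for a known function $\psi_j$. Having found $w_1,\dots,w_{j-1}$, the decoder knows the coset $\bZ_j+C_j$. It recovers $\bZ_j$, and hence $w_j$. The total error probability tends to zero. As $\epsilon\to0$, the rates tend to $H(Z^G|S)=H(Z|Y)$ and $H(Z)=H(Z|X)$.

A general nilpotent group is a direct product of groups of prime-power order. Apply the construction to the factors in turn, adding the digits of the earlier factors to the decoder's side information.
\end{proof}

\subsection{Converse}

\begin{thm}\label{thm:conv}
Let $P$ be nondegenerate and let $f$ be reduced. If $(H(Z|Y),H(Z|X))\in\mc R_0$, then after relabeling the three alphabets, $(P,f)$ is a group problem over a nilpotent group.
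\end{thm}

The proof uses two lemmas.

\begin{lemma}\label{lem:ind}
If $P$ is nondegenerate, there is a constant $c_0$ such that $\sum_iI(T;X_i)\le c_0I(T;\bY)$ whenever $T-\bX-\bY$.
\end{lemma}
\begin{proof}
Let the input law $\mu$ produce the output law $\mu'$ through $P_{Y|X}$. The $\chi^2$ bound, the rank condition and Pinsker's inequality give, with constants depending only on $P$,
\[
D(\mu\|P_X)\le c\|\mu-P_X\|^2\le c'\|\mu'-P_Y\|^2\le c_0D(\mu'\|P_Y).
\]
Hence $I(T;X_i)\le c_0I(T;Y_i)$. Since the $Y_i$ are independent, $\sum_iI(T;Y_i)\le I(T;\bY)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $P$ be nondegenerate with $X$ uniform. Let $\Gamma$ be a transitive group of permutations of $\mc X$, and let $\gamma$ be uniform on $\Gamma^n$ and independent of $\bX$. Suppose that a sequence of maps $M$ on $\mc X^n$ satisfies
\[
H(M(\bX))\le nH(X|Y)+o(n),\quad H(\bX|M(\bX),\bY)=o(n),\quad H(M(\gamma\bX)|M(\bX),\gamma)=o(n).
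\]
Then $\Gamma$ is nilpotent and acts regularly, that is, with trivial stabilizers.
\end{lemma}
\begin{proof}See Appendix \ref{app:rigid}.\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conv}}]
Take codes with $H(M_1)\le nH(Z|Y)+o(n)$ and $H(M_2)\le nH(Z|X)+o(n)$, whose symbol error probabilities $e_i$ sum to $o(n)$. Let $\omega>0$ be the least value of $P(y|x)$.

\emph{Step 1: each message is nearly independent of the other source.} Let $\hat Z_i(y)$ be the $i$th output of the decoder when $Y_i$ is replaced by $y$. Given all other source symbols, $Y_i$ takes each value with probability at least $\omega$. So with probability at least $1-e_i/\omega$, we have $\hat Z_i(y)=f(X_i,y)$ for every $y$. These values are functions of $(M_1,\bY)$, and they determine $X_i$ because the rows of $f$ are distinct. Thus $H(\bX|M_1,\bY)=o(n)$, and
\[
nH(X|Y)-o(n)\le H(M_1|\bY)\le H(M_1)\le nH(Z|Y)+o(n)\le nH(X|Y)+o(n).
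\]
It follows that $I(M_1;\bY)=o(n)$ and $H(X|Y,Z)=0$, so each $f(\cdot,y)$ is injective. In the same way $I(M_2;\bX)=o(n)$, and each $f(x,\cdot)$ is injective.

\emph{Step 2: the noise acts by permutations.} Let $\bX'$ be a conditionally independent copy of $\bX$ given $\bY$. Put $M_1'=M_1(\bX')$, $\bZ'=f(\bX',\bY)$ and $T=(M_1,M_2,M_1')$. If $\bY''$ is a fresh output of $P_{Y|X}$ with input $\bX$, then
\[
I(T;\bY'')\le I(M_1;\bY'')+I(M_2,M_1';\bX)\le I(M_1;\bY'')+I(M_2;\bX)+I(M_1';\bY)=o(n).
\]
By Lemma \ref{lem:ind} and Fano's inequality,
\[
nI(X;Z,Z')\le\sum_iI(X_i;T)+\sum_iH(Z_i,Z_i'|T)=o(n).
\]
Hence $(Z,Z')$ is independent of $X$, and by symmetry also of $X'$.

In particular, every pair $(x,z)$ occurs. So $Y=\pi_Z(X)$ for injective maps $\pi_z:\mc X\to\mc Y$. If $(z,z')$ has positive probability, it occurs together with every $x$, so $\pi_z$ and $\pi_{z'}$ have the same image. Thus $X'=\sigma X$, where $\sigma=\pi_{Z'}^{-1}\pi_Z$ is a random permutation of $\mc X$. Since $\sigma$ is independent of $X$ and also of $X'$, each of its values preserves $P_X$. Let $\Gamma$ be the group generated by these values. Every pair $(x,x')$ occurs, so $\Gamma$ is transitive and $X$ is uniform.

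\emph{Step 3: the first encoder is nearly invariant.} We have $H(M_1,M_2,\bZ)\le H(M_1)+H(M_2)+o(n)$ and $H(M_1,\bZ)\ge H(M_1)+nH(Z|X)$. Hence $H(M_2|M_1,\bZ)=o(n)$. In the same way $H(M_1'|M_2,\bZ')=o(n)$.

For fixed $a\in\Gamma^n$, put $\|a\|=H(M_1(a\bX)|M_1(\bX))$. Since $\bX$ is uniform, $\|ab\|\le\|a\|+\|b\|$. If $a$ has independent coordinates distributed as $\sigma$, then
\[
\E\|a\|=H(M_1'|M_1,\bZ,\bZ')=o(n).
\]
The permutation $\sigma$ is the identity with positive probability. So for some $r$, the law $\mu$ of a product of $r$ independent copies of $\sigma$ is at least $1/(2|\Gamma|)$ everywhere. Then $(\mu(a)+\mu(b))/|\Gamma|-1/|\Gamma|^2$ is a law on $\Gamma^2$ with both marginals $\mu$, under which $ab$ is uniform. Using it independently in each coordinate gives $\E\|\gamma\|=o(n)$ for uniform $\gamma\in\Gamma^n$. By Lemma \ref{lem:rigid}, $\Gamma$ is regular and nilpotent.

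\emph{Step 4: relabeling.} Identify $\mc X$ with $G=\Gamma$, acting by left multiplication. If the images of $\pi_z$ and $\pi_{z'}$ meet, then $(z,z')$ has positive probability. So the images coincide and $\pi_{z'}^{-1}\pi_z\in G$. The distinct images therefore partition $\mc Y$. Index them by $s\in\mc S$, and choose one $z_s$ for each. Label $\pi_{z_s}(g)\in\mc Y$ by $(g,s)$. If $\pi_z$ has image $s$, label $z$ by $(\pi_{z_s}^{-1}\pi_z,s)$. These labelings are bijective and give $f(x,(y,s))=(yx^{-1},s)$.
\end{proof}

\section{Special Cases}\label{sec:special}

\subsection{The Functions with a K\"orner--Marton Theorem}
For equal alphabets, Theorems \ref{thm:ach} and \ref{thm:conv} give the following classification.

\begin{cor}
Let $|\mc X|=|\mc Y|$ and let $f$ be reduced. The cut-set bound is tight for some nondegenerate source if and only if $f$ is, up to relabeling, the function $yx^{-1}$ on a nilpotent group. For the function $yx^{-1}$ on a given nontrivial finite group $G$, this happens if and only if $G$ is nilpotent.
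\end{cor}
For the last statement, note that the permutations $\pi_{z'}^{-1}\pi_z$ of the table form a copy of $G$. Relabeling therefore cannot change the group.

\subsection{Comparison with Abelian Group Codes}

\begin{thm}\label{thm:ab}
Consider a group problem with $|\mc S|=1$, a nondegenerate source and a non-abelian group. Then $R_{ab}^{(m)}>2H(Z)$ for every $m$.
\end{thm}
\begin{proof}See Appendix \ref{app:ab}.\end{proof}

For a non-abelian nilpotent group and $Q\in\mc Q$, the optimal sum rate is exactly $2H(Z)$. By Fact \ref{fact:ab}, none of the three inner bounds reaches it at any finite order, however large the auxiliary alphabets are. The gap cannot be uniform in $m$, since auxiliary variables on long blocks can imitate an arbitrary code.

\section{Examples}\label{sec:ex}

Both examples concern the function (\ref{eq:heis}) on $\F_q^3$, with the group law of Section \ref{sec:motiv} and $X$ uniform. The noise digits are independent. The digit $Z_j$ is set to zero with probability $a_j\in(0,1)$, and is otherwise drawn uniformly. The matrix of $P_{Y|X}$ is a product of three matrices $a_jI+(1-a_j)\Pi_j$, where $\Pi_j$ is the projection that averages over the $j$th coordinate subgroup. Each factor is invertible, so the source is nondegenerate and Theorem \ref{thm:ab} applies.

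\subsection{Three Binary Digits}
Let $q=2$. The order of the choices in the proof of Theorem \ref{thm:ach} allows any $a_3$, then any sufficiently small $a_2$, and then any sufficiently small $a_1$. For these sources the rate region is exactly
\[
R_1,R_2\ \ge\ \sum_{j=1}^3h\Big(\frac{1-a_j}2\Big),
\]
where $h$ is the binary entropy function.

\subsection{An Explicit Range over Larger Fields}
Let $q=\ell^2$. We claim that the region is $R_1,R_2\ge H(Z)$ whenever
\begin{equation}\label{eq:range}
a_1+a_2+\frac6{\ell-1}<2a_3-1.
\end{equation}
Use direct sums of the codes $C(b)$ of Lemma \ref{lem:ag} in Appendix \ref{app:curves}, with $t=\lfloor\sqrt n\rfloor$. For $j=1,2$, put $b_j=\lfloor a_j(\ell-1)\rfloor+3$, $L_j=\{0\}$ and $A_j=C(b_j)$. Put $L_3=C(b_1+b_2)$, and let $A_3$ be the whole space.

By Hoeffding's inequality, the following statements hold in all summands at once with probability tending to one. For $j=1,2$, at most $(b_j-2)T$ positions are set to zero. Given these positions, $\bZ_j+A_j$ is uniform because $A_j$ projects onto them. This gives (B2). By (\ref{eq:range}), the weight of $\bZ_3$ is less than half the minimum distance of $L_3$. This gives (B1). Since $A_1*A_2\subseteq L_3$, Lemma \ref{lem:bracket}(a) and the scheme of Theorem \ref{thm:ach} prove the claim.

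For $q=2^{10}$, $a_1=a_2=0.3$ and $a_3=0.9$, the optimal sum rate is about $34.4$ bits. Slepian--Wolf coding needs $47.2$ bits. Sending $(X_1,Y_1)$ and using linear codes for the other digits needs $36.6$ bits.

\section{Conclusion}\label{sec:concl}
For nondegenerate sources and reduced functions, nilpotent groups are exactly the structures over which the cut-set bound can be met. The non-abelian ones give problems with a simple rate region that no finite-letter abelian scheme of the form (\ref{eq:Sigma}) attains. We have not determined, for a given nilpotent group, the full set of noise distributions for which the bound is tight, and the open sets given by the general construction are small. The rate region outside those sets remains open.

\section*{Appendix}
\appendix

\section{Random Codes between Two Given Codes}\label{app:bracket}

We prove Lemma \ref{lem:bracket}. For (a), put $H=H(Z|S)$, $\epsilon'=\epsilon/4$ and $\mc T=\{z:P(z|\bS)\ge2^{-n(H+\epsilon')}\}$. By the law of large numbers and (B2), with probability tending to one,
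\[
\bZ\in\mc T\qquad\text{and}\qquad|\mc T\cap(\bZ+A)|\le2^{n(H+2\epsilon')}/|A^\perp|.
\]
In particular, $|A^\perp|\le2^{n(H+2\epsilon')}$ for large $n$. Let $r$ be the least integer with $|\F|^r|A^\perp|\ge2^{n(H+3\epsilon')}$. Let $C$ be the kernel of a uniformly random linear map $A\to\F^r$ that vanishes on $L$. It has at most $|\F|2^{n(H+3\epsilon')}$ cosets in $\F^n$.

Each word of $A\setminus L$ lies in $C$ with probability $|\F|^{-r}$. So $\bZ+C$ contains an element of $\mc T\setminus(\bZ+L)$ with probability at most $2^{-n\epsilon'}+o(1)$. Together with (B1), this shows that $\bZ$ is the unique most likely element of $\bZ+C$ with probability tending to one. Some fixed $C$ does as well as the average.

For (b), the Bhattacharyya bound shows that (B1) fails with probability at most $W_L(\beta)-1$. By Parseval's identity on $\F_p^n/A$,
\[
\E\big[P(\bZ+A|\bS)\,\big|\,\bS\big]=\frac1{|A^\perp|}\sum_{c\in A^\perp}\big|\E[e^{2\pi i\,c\cdot\bZ/p}|\bS]\big|^2\le\frac{W_{A^\perp}(\theta)}{|A^\perp|}.
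\]
Markov's inequality gives (B2). \qed

\section{From Rates of Products to Weight Enumerators}\label{app:thr}

We prove Lemma \ref{lem:thr}. The use of transitivity and an area identity follows \cite{kudekar}. Here the sharp threshold comes from multiplying by words of $B$, much as with error-locating pairs \cite{pellikaan}. The last step is a form of an inequality of Samorodnitsky \cite{samo}.

Put $x=\log_p(1+(p-1)\theta)$, and fix $y$ with $x<y<1-R$. For a set $I$ of coordinates, let $\Lambda[I]$ be the subcode supported in $I$. Call $i$ \emph{ambiguous} for $(\Lambda,I)$ if some word of $\Lambda[I\cup\{i\}]$ is nonzero at $i$. Let $I_z$ contain each coordinate independently with probability $z$.

The probability $\pi(z)$ that $i$ is ambiguous for $(\Lambda,I_z)$ is nondecreasing in $z$. By transitivity it does not depend on $i$. The indicator of ambiguity is $\dim\Lambda[I\cup\{i\}]-\dim\Lambda[I\setminus\{i\}]$, so $\frac{d}{dz}\E\dim\Lambda[I_z]=n\pi(z)$. Integrating from $y$ to $1$ gives
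\begin{equation}\label{eq:area}
\pi(y)\le R/(1-y)<1.
\end{equation}

Fix $i$. Realize $I_z$ as $\{j:\Phi(\xi_j)\le z\}$, where $\xi$ is a standard Gaussian vector and $\Phi$ is the normal distribution function. Let $\mc A$ be the set of $\xi$ for which $i$ is ambiguous for $(L,I_x)$. Let $\mc B$ be the set of $\xi$ for which $i$ is not ambiguous for $(\Lambda,I_y)$.

Take $\xi\in\mc A$, with witness $c\in L$, and take $\xi'\in\mc B$. Then $I_x(\xi)\setminus I_y(\xi')$ has at least $t$ elements other than $i$. Otherwise some $b\in B$ vanishes on those elements and has $b_i=1$, and the product $cb\in\Lambda$ contradicts $\xi'\in\mc B$. As $\Phi$ is $1$-Lipschitz, $\mathrm{dist}(\mc A,\mc B)\ge(y-x)\sqrt t$. Gaussian concentration \cite{maurey} states that $\Pr(\mc A)\Pr(\mc B)\le e^{-\mathrm{dist}(\mc A,\mc B)^2/4}$ in every dimension. The dimension of a code is at most the size of its support. Summing over $i$ and using (\ref{eq:area}) therefore gives
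\[
\E\dim L[I_x]\le\frac{n\,e^{-t(y-x)^2/4}}{1-R/(1-y)}.
\]

Finally, $W_L(\theta)=\E\,p^{\dim L[I_\theta]}$. It remains to show that $\log_p\E\,p^{r(I_\theta)}\le\E\,r(I_x)$ for every set function $r$ whose one-element increments lie in $[0,1]$. Let $\alpha_0$ and $\alpha_1$ be the values of the left side when the last coordinate is fixed to be absent or present. Then $0\le\alpha_1-\alpha_0\le1$. The function $s\mapsto\log_p(1-\theta+\theta p^s)$ is convex, with values $0$ and $x$ at $s=0$ and $s=1$. Hence
\[
\log_p\big((1-\theta)p^{\alpha_0}+\theta p^{\alpha_1}\big)\le(1-x)\alpha_0+x\alpha_1,
\]
and the claim follows by induction on $n$. \qed

\section{Codes with Small Powers over a Prime Field}\label{app:curves}

\begin{fact}[{Stichtenoth \cite[Theorem 1.7]{stich}}]
Let $\ell$ be a power of $p$ and let $\F=\F_{\ell^2}$. There are function fields $E\supseteq\F(w)\supseteq\F(z)$ of unbounded degree, with $z=w^{\ell-1}$ and constant field $\F$, having the following properties. The extension $E/\F(z)$ is Galois, the place $z=1$ splits completely in it, $[E:\F(w)]$ is a power of $p$, and the genus of $E$ is at most $[E:\F(w)]$.
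\end{fact}

\begin{lemma}\label{lem:ag}
For every $t\ge1$ there are an integer $T\in[t,\ell t]$ and transitive codes $\mathbf 1\in C(1)\subseteq C(2)\subseteq\cdots$ of length $(\ell-1)T$ over $\F_{\ell^2}$, with $C(a)*C(b)\subseteq C(a+b)$. The code $C(b)$ has dimension at most $bT+1$ and minimum distance at least $(\ell-1-b)T$. For $b\ge3$ it is $(b-2)T$-free.
\end{lemma}
\begin{proof}
Take $E$ with $[E:\F(w)]\ge t$. Its Galois group over $\F(z)$ has the normal $p$-subgroup $\mathrm{Gal}(E/\F(w))$, with cyclic quotient of order $\ell-1$. A normal $p$-subgroup acts trivially on each chief factor inside it. Such a factor is therefore an irreducible $\F_p$-module for the cyclic group of order $\ell-1$, and has at most $\ell$ elements.

Hence some intermediate field $E'$, Galois over $\F(z)$, has $T=[E':\F(w)]\in[t,\ell t]$. By the Hurwitz formula its genus is at most $T$. The pole divisor $\Omega$ of $w$ in $E'$ has degree $T$ and is Galois invariant. The $(\ell-1)T$ places above $z=1$ are rational and form one Galois orbit. Let $C(b)$ be the evaluation of the Riemann--Roch space of $b\Omega$ at these places. Transitivity and the product rule are immediate. The remaining statements follow from degree counting and the Riemann--Roch theorem.
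\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:codes}}]
Let $K=8^D$, let $m$ be a multiple of $8\cdot K!$, and put $q=p^m$. For $1\le k\le K$, put $m_k=m/k$, $e_k=m_k/8$ and $\ell_k=p^{m_k/2}$. Let $C_k(\cdot)$ be the codes of Lemma \ref{lem:ag} over the subfield $\F_{p^{m_k}}$ of $\F_q$. Let $\tilde B$ be the $\F_q$-span of the tensors $v_1\otimes\dots\otimes v_K$ with $v_k\in C_k(3)$. Let $B$ be its image under the coordinatewise trace from $\F_q$ to $\F_p$.

The code $B$ is transitive and contains $\mathbf 1$. It projects onto every set of coordinates onto which $\tilde B$ projects. Hence it is $t$-free, and its rate is at least $\rho=\prod_k(\ell_k-1)^{-1}$. Its length is at most $\prod_k(\ell_k^2t)$.

We now bound the rate of $B^{*D}$. The trace is a sum of Frobenius powers. So $B^{*D}$ lies in the $\F_q$-span of the words
\begin{equation}\label{eq:twist}
\bigotimes_{k=1}^K\ \prod_{j=1}^Dv_{jk}^{\,p^{i_j}},\qquad v_{jk}\in C_k(3),\quad0\le i_j<m.
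\end{equation}
Fix $i_1,\dots,i_D$. By Dirichlet's theorem on simultaneous approximation, there is a $k\le8^D$ for which every $ki_j/m$ is within $1/8$ of an integer. Equivalently, $i_j\equiv r_j\pmod{m_k}$ with $|r_j|\le e_k$. The $k$th factor of (\ref{eq:twist}) has entries in $\F_{p^{m_k}}$, and its $p^{e_k}$th power is
\[
\prod_jv_{jk}^{\,p^{r_j+e_k}}\in C_k(3Dp^{2e_k})=C_k(3D\sqrt{\ell_k}).
\]
Thus every word (\ref{eq:twist}) has, for some $k$, its $k$th factor in a fixed Frobenius preimage of $C_k(3D\sqrt{\ell_k})$. That preimage is a linear code of the same dimension. Extension of scalars preserves dimension, so the rate of $B^{*D}$ is at most
\[
\sum_{k=1}^K\frac{3D\sqrt{\ell_k}+1}{\ell_k-1}.
\]
This is less than $\epsilon$ for large $m$, because $K$ does not depend on $m$.
\end{proof}

\section{Invariant Encoders Force Nilpotency}\label{app:rigid}

We prove Lemma \ref{lem:rigid}. Fix $o\in\mc X$. For $g\in\Gamma^n$, write $go=(g_io)_i$ and $F(g)=M(go)$. The letters $u,v,g,\gamma$ denote independent uniform elements of $\Gamma^n$ unless stated otherwise. Put
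\[
\delta=H(F(\gamma g)|F(g),\gamma)=o(n),\qquad N=n\log|\Gamma|,\qquad\kappa=N-H(F(g)).
\]
For a random element $T$ of $\Gamma^n$ independent of $u$, define
\[
\dd(T)=H(F(uT)|F(u)),\qquad\Delta(T)=H(F(uT)|u)\le\dd(T).
\]
The element $uT$ is uniform and independent of $T$. Hence, for any jointly distributed $T$ and $T'$,
\begin{equation}\label{eq:sub}
\dd(T^{-1})=\dd(T),\qquad\dd(TT')\le\dd(T)+\dd(T').
\end{equation}
Substituting $v=uT$ and applying the chain rule gives
\begin{equation}\label{eq:Delta}
\Delta(T)=H(vT^{-1}|F(v))-\kappa.
\end{equation}

\subsection{An Approximate Subgroup}
The next lemma is in the spirit of Tao's entropic and non-commutative Balog--Szemer\'edi--Gowers theorems \cite{tao1,tao2}.

\begin{lemma}\label{lem:V}
There is a random $V\in\Gamma^n$ with $H(V)\ge\kappa-\delta$ and $\dd(V)\le8\delta$.
\end{lemma}
\begin{proof}
Let $g'$ be a conditionally independent copy of $g$ given $(\gamma,F(g),F(\gamma g))$, and put $V=g^{-1}g'$. Then $V$ and $V^{-1}$ have the same law, and $H(V|g,\gamma)=\kappa-\delta$.

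Each of the pairs $(g,g')$ and $(\gamma g,\gamma g')$ determines $V$. Each has entropy at most $N+\kappa$, because $F$ agrees on its two members. Together they have entropy $H(g,g',\gamma)=2N+\kappa-\delta$. By submodularity, $H(V)\le\kappa+\delta$, so $I(V;g,\gamma)\le2\delta$. The element $ug^{-1}$ is uniform and independent of $g'$, and $g$ determines $F(g')$. Therefore
\[
\Delta(V)\le I(V;g,\gamma)+H(F(ug^{-1}g')|u,g,\gamma)\le3\delta.
\]

Now write $u=au_1$, with $a$ and $u_1$ uniform and independent of each other and of $V$. Since $a$ is independent of $(u,V)$,
\[
\dd(V)\le H(F(u_1)|F(u),a)+H(F(au_1V)|F(u_1),a).
\]
The first term equals $\delta$. By (\ref{eq:Delta}), applied conditionally on $F(u_1)$, the second equals
\[
H(vV^{-1}u_1^{-1}|F(v),F(u_1))-\kappa.
\]
Independent group elements satisfy $H(T_1T_2T_3)\le H(T_1T_2)+H(T_2T_3)-H(T_2)$, since $I(T_1;T_1T_2T_3)\le I(T_1;T_1T_2)$; see \cite{kv}. So the second term is at most
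\[
H(vV^{-1}|F(v))+H(u_1V|F(u_1))-H(V)-\kappa\le2(\kappa+3\delta)-(\kappa-\delta)-\kappa=7\delta.\qedhere
\]
\end{proof}

By (\ref{eq:sub}), every fixed group word in copies of $V$ has $\dd=o(n)$.

\subsection{Two Consequences of Optimality}
Given $T$, the block $\bX=uTo$ is uniform. Let $\bY$ be the output of $P_{Y|X}$ with this input. Then
\begin{equation}\label{eq:dec}
H(To)=H(\bX|u)\le I(\bX;\bY|u)+\dd(T)+H(\bX|M(\bX),\bY).
\end{equation}
Let $c=\max_{x,y}\log(1/P(y|x))$. We bound $I(\bX;\bY|u)$ by the expected divergence from the output law of the input $uo$. This gives the first consequence:
\begin{equation}\label{eq:sparse}
H(To)\le c\,\E\big|\{i:T_io\ne o\}\big|+\dd(T)+o(n).
\end{equation}

Next take $T=V$. The stabilizer of $o$ has order $|\Gamma|/|\mc X|$, so
\[
H(Vo)\ge n\log|\mc X|-H(M(\bX))-\delta\ge nI(X;Y)-o(n).
\]
With (\ref{eq:dec}), this gives the second consequence:
\begin{equation}\label{eq:smooth}
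I(u;\bY)=nI(X;Y)-I(\bX;\bY|u)=o(n).
\end{equation}
By Lemma \ref{lem:ind}, $\sum_i(\log|\mc X|-H(V_io))=o(n)$. So for all but $o(n)$ indices $i$, the law of $V_io$ is within $o(1)$ of uniform.

\subsection{The Action is Regular}
Suppose that some $\tau\ne1$ in $\Gamma$ fixes $o$. Let $\alpha>0$ be the fraction of points that $\tau$ moves. Let $K\in\Gamma^n$ be independent of $V$, with independent coordinates equal to $\tau$ with probability $\epsilon$ and to $1$ otherwise. Then $\dd(K)=0$, so $T=V^{-1}KV$ has $\dd(T)=o(n)$.

We have $T_io\ne o$ exactly when $K_i=\tau$ and $\tau$ moves $V_io$. Hence $H(To)\ge H(To|V)=\alpha h(\epsilon)n+o(n)$. On the other hand, (\ref{eq:sparse}) gives $H(To)\le c\alpha\epsilon n+o(n)$. This is a contradiction for small fixed $\epsilon$. We may therefore identify $\mc X$ with $\Gamma$ and take $o=1$.

\subsection{The Group is Nilpotent}
Suppose not. Then $\Gamma$ acts nontrivially on some chief factor $N_1/N_0$. Let $\varphi:\Gamma\to\bar\Gamma$ be the quotient by the kernel of this action, so that $\bar\Gamma\ne1$. List the elements of $\Gamma$ as $\mathbf h=(h_1,\dots,h_r)$, with $h_1\in N_1\setminus N_0$. Put $\nu=r^r$. The following lemma uses commutators as AND gates, an idea that goes back to Maurer and Rhodes \cite{mr}.

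\begin{lemma}\label{lem:words}
For every $k$ there are group words $w_s$ in $r+k$ letters, indexed by $s\in\bar\Gamma^k$, with two properties.
\begin{itemize}
\item[(i)] At each point of $\Gamma^{r+k}$, at most $\nu$ of the words are nontrivial.
\item[(ii)] If $\mathbf g\in\Gamma^k$ and $\varphi(\mathbf g)=s$, then $w_s(\mathbf h,\mathbf g)\ne1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\hat s=(\varphi(\mathbf h),s)$. Say that $\mathbf x\in\Gamma^{r+k}$ \emph{covers} $s$ if every word trivial at $\mathbf x$ is trivial at $\hat s$. In that case equal entries of $\mathbf x$ correspond to equal entries of $\hat s$, so $\hat s$ is the image of $\mathbf x$ under some map $\Gamma\to\bar\Gamma$. Each $\mathbf x$ therefore covers at most $\nu$ values of $s$. It suffices to construct a word that satisfies (ii) and is trivial at every point that does not cover $s$.

Start with the word $w$ equal to the first letter. We maintain the following property: at all points $(\mathbf h,\mathbf g)$ with $\varphi(\mathbf g)=s$, the value of $w$ lies in $N_1$ and has one and the same nontrivial class $\zeta\in N_1/N_0$.

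Let $\mathbf x$ not cover $s$. The values at $\hat s$ of the words trivial at $\mathbf x$ form a nontrivial subgroup of $\bar\Gamma$. This subgroup is normal because the entries of $\hat s$ generate $\bar\Gamma$. Its fixed points in $N_1/N_0$ form a proper $\Gamma$-invariant subgroup, which must be trivial. So there is a word $b$, trivial at $\mathbf x$, for which $b(\hat s)$ moves $\zeta$.

Replace $w$ by $w^{-1}b^{-1}wb$. The property is preserved, because the action of $b(\mathbf h,\mathbf g)$ on $N_1/N_0$ depends only on $s$. The new word is trivial at $\mathbf x$ and wherever the old word was trivial. Doing this for every such $\mathbf x$ gives $w_s$.
\end{proof}

Fix $k$. Let $V^1,\dots,V^{r+k}$ be independent copies of $V$, and put $T_s=w_s(V^1,\dots,V^{r+k})$. By (\ref{eq:sparse}) and (i),
\[
\sum_sH(T_s)\le c\nu n+o(n).
\]
Let $J=\{i:(V_i^1,\dots,V_i^r)=\mathbf h\}$, so that $\E|J|=r^{-r}n+o(n)$. For $i\in J$, put $s_i=(\varphi(V_i^{r+1}),\dots,\varphi(V_i^{r+k}))$. By (i) and (ii), the vectors $T_s$ confine each $s_i$ to a list of at most $\nu$ values. Thus
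\begin{equation}\label{eq:upper}
H\big((s_i)_{i\in J}\,\big|\,J\big)\le(c\nu+\log\nu)n+o(n).
\end{equation}

For a lower bound, put $\iota=I(\varphi(X);Y)$. It is positive because $P$ has full rank and $\varphi$ is not constant. Let $\bX=uV$. For any fixed set $I$ of coordinates,
\[
|I|\,\iota=I(\varphi(\bX_I);\bY)\le I(u;\bY)+H(\varphi(\bX_I)|u)=I(u;\bY)+H(\varphi(V_I)).
\]
The set $J$ is independent of $V^{r+1},\dots,V^{r+k}$. By (\ref{eq:smooth}), the left side of (\ref{eq:upper}) is therefore at least $k\iota r^{-r}n-o(n)$. Letting $n\to\infty$ gives $k\iota r^{-r}\le c\nu+\log\nu$. This fails for large $k$, which proves Lemma \ref{lem:rigid}. \qed

\section{Abelian Schemes Miss the Corner}\label{app:ab}

We prove Theorem \ref{thm:ab}. The $m$-fold source is a nondegenerate group problem over the non-abelian group $G^m$, so we may take $m=1$. Suppose that along some sequence of auxiliary variables the error probability tends to zero and $\Sigma\le2H(Z)+o(1)$. Write $\bar U=(U_0,U)$ and $\bar V=(V_0,V)$. We have $H(U_0,S|Y,\bar V)=H(\bar U|Y)$ and the symmetric identity. The chain rule then gives
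\[
\Sigma=I(\bar U;X|Y)+I(\bar V;Y|X)+I(U_0;V_0)+I(U_0,S;Y,\bar V|V_0)+I(V_0,S;X,\bar U|U_0).
\]
By Fano's inequality, each of the first two terms is at least $H(Z)-o(1)$. So the last three terms tend to zero. In particular $I(U_0;Y)$ and $I(V_0;X)$ tend to zero. Lemma \ref{lem:ind}, applied to $P$ and to its transpose, gives
\[
I(U_0,V_0;X,Y)\le I(U_0;X)+I(V_0;Y)\to0.
\]

By averaging, we can condition on a value of $(U_0,V_0)$ so that the following hold. The chain $U-X-Y-V$ persists, and the law of $(X,Y)$ tends to $P$. The informations $I(S;U)$ and $I(S;V)$ tend to zero. For some function $\psi$, we have $YX^{-1}=\psi(S)$ with probability tending to one.

Since $P$ is positive, the joint law of $(X,U)$ and $(Y,V)$ is within constant factors of the product of their laws. So $YX^{-1}=\psi(U+V)$ also holds with high probability when the two pairs are independent. Fixing one pair at a suitable value shows that $X=\xi(U)$ and $Y=\eta(V)$ with high probability, for some functions $\xi$ and $\eta$.

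Consider tuples of variables, each assigned one of the types $U$, $V$, $S$. Call a tuple \emph{generic} if its law is at most a constant times the product of the corresponding marginal laws, up to $o(1)$ in total variation. By Pinsker's inequality, each of $(U,S)$ and $(V,S)$ is within $o(1)$ of an independent pair. Hence the following operations preserve genericity.
\begin{itemize}
\item Given entries of types $U$ and $V$, replace either of them by their sum, which has type $S$.
\item Given an entry of type $S$ and one of type $U$ (or $V$), subtract the latter from the former, which then has type $V$ (or $U$).
\end{itemize}
Every generic pair $(U',V')$ satisfies $\eta(V')\xi(U')^{-1}=\psi(U'+V')$ with high probability.

Let $U_1,U_2,U_3,V$ be independent, and put $X_j=\xi(U_j)$. Set $V'=V+U_2-U_3$ and $U'=U_1-U_2+U_3$. The operations show in turn that the tuples
\[
(U_1+V,U_2,U_3,V),\qquad(U_1+V,U_2,U_3,V'),\qquad(U',U_2,U_3,V')
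\]
are generic. Since $U_3+V'=U_2+V$ and $U'+V'=U_1+V$, with high probability
\[
\eta(V')X_3^{-1}=\eta(V)X_2^{-1},\qquad\eta(V')\xi(U')^{-1}=\eta(V)X_1^{-1}.
\]
These equations give $\xi(U')=X_1X_2^{-1}X_3$. The auxiliary group is abelian, so $U'$ is unchanged when $U_1$ and $U_3$ are exchanged. Hence $X_1X_2^{-1}X_3=X_3X_2^{-1}X_1$ with high probability. But the $X_j$ are independent and asymptotically uniform. With probability at least $|G|^{-3}-o(1)$, we have $X_2=1$ while $X_1$ and $X_3$ do not commute. This is a contradiction. \qed

\end{document}
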